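\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\OO}{\operatorname{O}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\kil}{\mathfrak{kill}}

\title[Dense orbits on Lorentz $3$-manifolds]{Dense orbits on Lorentz $3$-manifolds:\\ a short proof of local homogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

A pseudo-Riemannian manifold is \emph{locally homogeneous} when any of its points can be sent to any other by an isometry between neighborhoods. For metrics, Gromov's open-dense orbit theorem reads as follows.

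\begin{theorem}[\cite{Gr}, Th.~3.3.A]\label{thm.gromov}
A smooth pseudo-Riemannian manifold whose isometry group has a dense orbit contains a locally homogeneous dense open subset.
\end{theorem}

The theorem leaves open whether this subset can be taken to be the whole manifold. C.~Frances \cite{F1} proved that it can for closed Lorentz manifolds of dimension three. We give a short proof of his result, which uses only the Ricci tensor and its first covariant derivative, and does not rely on Theorem~\ref{thm.gromov}.

\subsection{Dense orbits in dimension three}

Here is the main theorem of \cite{F1}. We state it in finite volume, a hypothesis which Frances already noted to be sufficient.

\begin{thmx}[Frances]\label{thm.A}
Let $(M,g)$ be a smooth Lorentz $3$-manifold which is closed or, more generally, of finite volume. If some orbit of $\Iso(M,g)$ is dense, then $(M,g)$ is locally homogeneous.
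\end{thmx}

The real analytic case goes back to S.~Dumitrescu \cite{Du}, and the case of an isometric flow with a dense orbit follows from work of A.~Zeghib \cite{Ze}. In general, the only proof we know of is that of \cite{F1}; the later classification \cite{F2} relies on that paper. It first produces local Killing fields by Gromov's integrability theorem, and then separates cases according to their isotropy. Hyperbolic and elliptic isotropy are handled by showing that certain orbits in representations of $\operatorname{PSL}(2,\RR)$ are closed. Parabolic isotropy requires a classification of the possible Killing algebras, and estimates on the length of homogeneous geodesic segments.

None of these steps is needed here, and the three types of isotropy are treated together. We show that if the isometry group is not transitive, then wherever $\Ric$ is not scalar,
\[
\Ric=a\Id\pm\,\xi\otimes\xi,\qquad
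\nabla_X\xi=\alpha\,\xi\times X+\beta\,\xi\times(\xi\times X),
\]
where $\xi$ is a vector field defined up to sign, $\times$ is the Lorentzian cross product, and $a,\alpha,\beta$ are locally constant. The second equation has the solution $\xi=0$, so a nonzero solution cannot tend to zero along a path. This is what prevents the geometry from degenerating at the boundary of an open set. The same equation displays a metric connection with parallel torsion and curvature, and local homogeneity follows.

\subsection{A local statement}

Frances deduces Theorem~\ref{thm.A} from a local result, a partial extension to smooth metrics of a theorem of Dumitrescu and K.~Melnick \cite{DM}. We do not need this result, but our argument gives it with one more paragraph. Write $\kil(x)$ for the Lie algebra of germs of Killing fields at $x$.

\begin{thmx}[Frances]\label{thm.B}
A smooth connected Lorentz $3$-manifold is locally homogeneous as soon as $\dim\kil(x)\geq 4$ for all $x$ in a dense open subset.
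\end{thmx}

\subsection{Sources and organization of the paper}

Several ideas below come from earlier work. The principle that a noncompact isometry group in finite volume forces the curvature to have a large stabilizer is due to Zimmer \cite{Zi} and Gromov \cite{Gr}. Our Proposition~\ref{prop.volume} is an elementary variant of its use in \cite[Section~5]{F1}. Comparing the stabilizers of successive derivatives of the curvature, and building a connection from them, is the method of Ambrose and Singer \cite{AS,Si}; see \cite{GO} for indefinite metrics, and \cite{BD,MW} for related curvature analyses in dimension three. Invariant vector fields are used to prove local homogeneity in \cite[Lemme~2.2]{Du}, where the field is assumed to have no zeros. What we add is the differential equation for $\xi$ as a means of \emph{proving} that there are no zeros.

Section~\ref{sec.tools} collects preliminaries. Section~\ref{sec.criterion} proves a criterion for local homogeneity. It is applied to Theorem~\ref{thm.B} in Section~\ref{sec.B} and, independently, to Theorem~\ref{thm.A} in Section~\ref{sec.A}. The three classical theorems on which we rely are stated where they are used: one on connections in Section~\ref{sec.AS}, and one each on isometry groups and real algebraic sets in Section~\ref{sec.A}.

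\section{Parallel curvature and axial points}\label{sec.tools}

All manifolds and metrics are smooth. We denote by $\nabla$ the Levi-Civita connection and by $R$ its curvature. Vectors and covectors are identified by means of $g$. Thus $\Ric$ is a self-adjoint endomorphism, and $v\otimes v$ is the endomorphism $u\mapsto g(v,u)v$.

\subsection{The Ambrose--Singer criterion}\label{sec.AS}

We use the following theorem \cite[Chap.~VI, Th.~7.4]{KN}. \emph{If the torsion and curvature of a linear connection $D$ are $D$-parallel, then any linear isomorphism between two tangent spaces which preserves these two tensors is the differential of a $D$-affine local diffeomorphism.} It has a well-known consequence.

\begin{lemma}\label{lem.AS}
Let $(V,g)$ be a connected pseudo-Riemannian manifold, and let $D=\nabla+\Gamma$ be a connection for which $g$, $\Gamma$ and $R$ are parallel. Then $(V,g)$ is locally homogeneous.
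\end{lemma}

\begin{proof}
Since $D\Gamma=0$, the torsion and curvature of $D$ are
\[
T(X,Y)=\Gamma_XY-\Gamma_YX,\qquad
R^D(X,Y)=R(X,Y)-[\Gamma_X,\Gamma_Y]+\Gamma_{T(X,Y)},
\]
and both are $D$-parallel. The $D$-parallel transport along a path from $x$ to $y$ preserves $T$, $R^D$ and $g$, so it is the differential at $x$ of a $D$-affine local diffeomorphism $f$. The tensors $f^*g$ and $g$ are $D$-parallel and agree at $x$. Hence they agree near $x$.
\end{proof}

\subsection{The cross product}

Let $(E,g)$ be an oriented vector space of signature $(-,+,+)$. Define the cross product by $g(u\times v,w)=\vol(u,v,w)$, and put $J_vu=v\times u$. The map $v\mapsto J_v$ is an isomorphism from $E$ onto the Lie algebra $\oo(E)$ of skew-adjoint endomorphisms, and
\[
J_vv=0,\qquad J_vE\subset v^\perp,\qquad J_v^2=g(v,v)\Id-v\otimes v.
\]
The next lemma holds whether $v$ is spacelike, timelike or lightlike.

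\begin{lemma}\label{lem.commutant}
Let $v\neq0$. The endomorphisms commuting with $J_v$ have basis $\Id,J_v,J_v^2$. The self-adjoint ones are those of the form $a\Id+b\,v\otimes v$.
\end{lemma}

\begin{proof}
The endomorphisms $\Id$ and $J_v^2$ are self-adjoint and span the same plane as $\Id$ and $v\otimes v$, while $J_v$ is skew-adjoint and nonzero. So $\Id,J_v,J_v^2$ are independent, and the minimal polynomial of $J_v$ has degree $3=\dim E$. The commutant of such an endomorphism consists of the polynomials in it.
\end{proof}

The characteristic polynomial of $a\Id+b\,v\otimes v$ is
\begin{equation}\label{eq.char}
(t-a)^2\bigl(t-a-b\,g(v,v)\bigr).
\end{equation}
So this endomorphism determines $a$, its only multiple eigenvalue, and if $b\neq0$ it also determines the line $\RR v$.

\subsection{Axial points}

Let $(M,g)$ be a Lorentz $3$-manifold. The Lie algebra $\oo(T_xM)$ acts by derivations on the tensors at $x$.

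\begin{definition}
A point $x\in M$ is \emph{axial} if there is a nonzero $A\in\oo(T_xM)$ with $A\cdot\Ric_x=0$ and $A\cdot(\nabla\Ric)_x=0$.
\end{definition}

The set of axial points is invariant under local isometries. It is closed, because it is the set where the bundle map $A\mapsto(A\cdot\Ric,A\cdot\nabla\Ric)$ fails to be injective.

\section{From axial points to local homogeneity}\label{sec.criterion}

From now on, $U\subset M$ is the open set where $\Ric$ is not a multiple of $\Id$. It is invariant under local isometries.

\begin{proposition}\label{prop.criterion}
Let $(M,g)$ be a connected Lorentz $3$-manifold. Assume that:
\begin{enumerate}
\item the axial points are dense in $U$;
\item every smooth function on $U$ which is invariant under local isometries is locally constant.
\end{enumerate}
Then $(M,g)$ is locally homogeneous.
\end{proposition}

Recall that in dimension three, $R$ is given by a universal formula in $g$ and $\Ric$. If $U$ is empty, Schur's lemma shows that $g$ has constant curvature, and we are done. Otherwise, we fix a connected component $U_0$ of $U$. Since the axial points form a closed set, every point of $U$ is axial.

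\subsection{The Ricci tensor}

Let $x\in U_0$, and let $A=J_v$ be as in the definition of an axial point. It commutes with $\Ric_x$, which is not scalar. By Lemma~\ref{lem.commutant},
\begin{equation}\label{eq.ricci}
\Ric=a\Id+\varepsilon\,\xi\otimes\xi
\end{equation}
at $x$, where $\varepsilon=\pm1$ and $\xi$ is a nonzero multiple of $v$. In particular $J_\xi$ annihilates $(\nabla\Ric)_x$.

By hypothesis (2), the characteristic polynomial of $\Ric$ is constant on $U_0$. By \eqref{eq.char}, so are $a$ and $\varepsilon g(\xi,\xi)$. The tensor $P=\Ric-a\Id$ is therefore smooth on $M$, and equals $\varepsilon\,\xi\otimes\xi$ on $U_0$. Near a point of $U_0$, choose a vector field $Y$ with $g(PY,Y)\neq0$. Then $\varepsilon$ is the sign of $g(PY,Y)$, and $\xi=\pm PY/\sqrt{|g(PY,Y)|}$. It follows that $\varepsilon$ and $g(\xi,\xi)$ are constant on $U_0$, and that $\xi$ is locally a smooth vector field, unique up to sign.

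\subsection{The differential equation}

Choose locally the sign of $\xi$ and an orientation. Put $J=J_\xi$ and $BX=\nabla_X\xi$. Differentiating \eqref{eq.ricci} gives
\[
\nabla_X\Ric=\varepsilon\,(BX\otimes\xi+\xi\otimes BX).
\]
As $J\xi=0$, the relation $J\cdot\nabla\Ric=0$ reads
\[
[J,B]X\otimes\xi+\xi\otimes[J,B]X=0\qquad\text{for all }X.
\]
Since $\xi\neq0$, this forces $[J,B]=0$, and Lemma~\ref{lem.commutant} yields $B=\gamma\Id+\alpha J+\beta J^2$. Now $B$ takes its values in $\xi^\perp$, because $g(\xi,\xi)$ is constant, and so do $J$ and $J^2$. Hence $\gamma=0$, that is,
\begin{equation}\label{eq.ode}
\nabla_X\xi=\xi\times(\alpha X+\beta\,\xi\times X).
\end{equation}

The coefficients $\alpha$ and $\beta$ are uniquely determined and smooth, since $J$ and $J^2$ are independent at each point. Reversing the orientation only changes the sign of $\alpha$, and reversing $\xi$ only changes the sign of $\beta$. Carrying out the construction on every component of $U$, we thus obtain smooth functions $\alpha^2$ and $\beta^2$ on $U$ which are invariant under local isometries. By hypothesis (2), they are constant on $U_0$. So $\alpha$ and $\beta$ are locally constant.

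\subsection{The component $U_0$ is the whole manifold}

Suppose that $U_0\neq M$. As $M$ is connected, there is a smooth path $c:[0,1]\to M$ with $c([0,1))\subset U_0$ and $c(1)\notin U_0$. A boundary point of the component $U_0$ does not belong to $U$, so $P$ is scalar at $c(1)$. By continuity it has rank at most one there. Hence $P_{c(1)}=0$.

Trivialize $TM$ along $c$ by a parallel orthonormal frame, and choose the sign of $\xi$ continuously along $c|_{[0,1)}$. Then $\xi$ becomes a curve $[0,1)\to\RR^3\setminus\{0\}$. It tends to $0$ as $t\to1$, because $\xi\otimes\xi=\varepsilon P$ does. By \eqref{eq.ode},
\[
\dot\xi=\xi\times(\alpha\,\dot c+\beta\,\xi\times\dot c),
\]
and the second factor on the right is bounded on $[0,1)$. For the Euclidean norm of $\RR^3$, we get $|\dot\xi|\leq C|\xi|$ with $C$ constant. Therefore $|\xi(t)|\geq e^{-C}|\xi(0)|>0$ for all $t<1$, a contradiction. Thus $U_0=M$.

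\subsection{End of the proof of Proposition~\ref{prop.criterion}}

Every point of $M$ now has a connected neighborhood $V$ on which $\xi$ and an orientation can be chosen, and on which $\alpha,\beta$ are constant. On $V$, set
\[
D=\nabla+\Gamma,\qquad \Gamma_XY=(\alpha X+\beta\,\xi\times X)\times Y.
\]
Each $\Gamma_X$ is skew-adjoint, so $g$, the volume form and the cross product are $D$-parallel. Equation \eqref{eq.ode} says exactly that $D\xi=0$. Hence $\Gamma$ is $D$-parallel. So is $\Ric$, by \eqref{eq.ricci}, and therefore so is $R$. By Lemma~\ref{lem.AS}, $V$ is locally homogeneous. The orbits of the local isometries of $M$ are thus open, and since $M$ is connected there is only one. \qed

\section{Proof of Theorem~\ref{thm.B}}\label{sec.B}

Let $x\in U$ satisfy $\dim\kil(x)\geq4$; such points are dense in $U$. The evaluation map $\kil(x)\to T_xM$ has a nonzero kernel $\mathfrak I_x$. A germ of Killing field is determined by its $1$-jet, so $X\mapsto(\nabla X)_x$ embeds $\mathfrak I_x$ in $\oo(T_xM)$. The image annihilates $\Ric_x$ and $(\nabla\Ric)_x$, and thus $x$ is axial. Moreover $\Ric_x$ is not scalar, so by Lemma~\ref{lem.commutant} and the remark after it, the vectors $v$ such that $J_v$ commutes with $\Ric_x$ form a single line. Hence $\dim\mathfrak I_x=1$, and the evaluation map is onto. Every smooth function on $U$ invariant under local isometries therefore has zero differential at $x$, and by density on all of $U$. Both hypotheses of Proposition~\ref{prop.criterion} hold. \qed

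\section{From a dense orbit to axial points}\label{sec.A}

Put $G=\Iso(M,g)$. We use two classical facts.

\begin{itemize}
\item If $M$ is connected, $G$ is a Lie transformation group of $M$, and for each orthonormal frame $\hat x$, the map $f\mapsto Df(\hat x)$ from $G$ to the bundle of orthonormal frames is proper \cite[Chap.~I, Th.~3.2 and 5.1]{Ko}.
\item A real algebraic subset of $\RR^n$ has finitely many connected components, and hence finitely many isolated points \cite{Wh}.
\end{itemize}

\begin{proposition}\label{prop.volume}
Let $(M,g)$ be a connected Lorentz $3$-manifold of finite volume, and let $x$ be a point with dense $G$-orbit. If $x$ is not axial, then $G$ is compact and acts transitively on $M$.
\end{proposition}

\begin{proof}
Fix a field of orthonormal frames near $x$. The components of $(\Ric,\nabla\Ric)$ at $y$ form a vector $w(y)$ in a tensor representation $W$ of $\OO(1,2)$. Put $w_0=w(x)$. If $f\in G$ sends $x$ into the domain of the frame field, the matrix $p_f\in\OO(1,2)$ of $D_xf$ satisfies
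\begin{equation}\label{eq.equiv}
p_f\cdot w_0=w(f(x)).
\end{equation}

We first find a neighborhood $N$ of $w_0$ such that $\{p\in\OO(1,2): p\cdot w_0\in N\}$ is relatively compact. Since $x$ is not axial, there is a linear map $\lambda:W\to\oo(1,2)$ with $\lambda(A\cdot w_0)=A$ for all $A\in\oo(1,2)$. The real algebraic set
\[
Z=\{p\in\OO(1,2):\lambda(p\cdot w_0)=\lambda(w_0)\}
\]
has a finite set $Z_0$ of isolated points. The map $q\mapsto\lambda(q\cdot w_0)$ has invertible differential at the identity. By the implicit function theorem, there are a compact neighborhood $Q$ of the identity and a neighborhood $N$ of $w_0$ such that, for each $w\in N$, the equation $\lambda(q\cdot w)=\lambda(w_0)$ has exactly one solution $q\in Q$, and this solution is interior to $Q$. If $p\cdot w_0\in N$, apply this to $w=p\cdot w_0$. Then $qp$ is the only point of $Z$ in its neighborhood $Qp$, so $qp\in Z_0$. Thus $p$ lies in the compact set $Q^{-1}Z_0$, as required.

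Now choose a compact neighborhood $C$ of $x$ on which $w$ is defined and takes its values in $N$, and let $\Omega$ be its interior. Consider the closed set
\[
K=\{f\in G: f(x)\in C\}.
\]
By \eqref{eq.equiv}, $p_f\in Q^{-1}Z_0$ for all $f\in K$, so $K$ is compact by properness. The set $Kx=Gx\cap C$ is then compact, and it contains a dense subset of $\Omega$. Hence $\Omega\subset Kx$.

If $G$ were not compact, we could choose inductively $f_1,f_2,\ldots\in G$ with $f_j\notin f_iKK^{-1}$ for $i<j$. The open sets $f_i(\Omega)$ would be pairwise disjoint. Indeed, a point of $f_i(\Omega)\cap f_j(\Omega)$ can be written $f_jk(x)$ with $k\in K$, and then $f_i^{-1}f_jk\in K$, that is, $f_j\in f_iKK^{-1}$. These sets all have the same positive volume, which is impossible. So $G$ is compact, and the dense orbit $Gx$ is closed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.A}]
We may assume that $M$ is connected. Indeed, a dense orbit meets every component, so the components are isometric to one another, and the stabilizer of each has a dense orbit in it.

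Let $x$ have a dense orbit. If $x$ is not axial, $M$ is homogeneous by Proposition~\ref{prop.volume}. If $x$ is axial, then $Gx\cap U$ is a dense subset of $U$ consisting of axial points. A continuous $G$-invariant function on $U$ is constant on this subset, hence on $U$. Proposition~\ref{prop.criterion} applies, and $(M,g)$ is locally homogeneous.
\end{proof}

\end{document}
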